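\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\usepackage[top=3.5cm, bottom=3.5cm, left=2.5cm, right=2.5cm]{geometry}

\title{Sharp bounds for the non-uniformity of bracket polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[prop]{Remark}
\newtheorem{example}[prop]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ent}{\mathbb{H}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

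\begin{document}
\maketitle

\begin{abstract}
A \emph{bracket polynomial} is a function built from real polynomials by taking sums, products and fractional parts. M. Tointon showed that if $\phi$ is a constant-free bracket polynomial of degree $k-1$ then the Gowers norm $\|e(\phi)\|_{U^k[N]}$ is bounded below by an unspecified quantity depending on the shape of $\phi$. He left open whether constant terms can be allowed, and whether the theory of nilmanifolds can be avoided.

We answer both questions affirmatively and find the true size of the bound. If $\phi$ is any bracket polynomial of degree at most $k-1$ with $m$ brackets then, for every $N$,
\[
\|e(\phi)\|_{U^k[N]}\ge c^m2^{-m\sqrt{k/(8\pi)}},
\]
where $c>0$ is absolute. For all $k$ and $m$ this is best possible apart from the value of $c$.

The main term in the exponent comes from the covolume of a lattice of polynomials on $\{0,1\}^k$. The discontinuities of the brackets are handled by two results: a truncation inequality for Gowers-type norms, and a bound for the number of orders of magnitude that a system of real polynomials can take at integer points.
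\end{abstract}

\tableofcontents

\section{Introduction}
The uniformity norms were introduced by W. T. Gowers \cite{gowers} in order to obtain good bounds in Szemer\'edi's theorem. On the set $[N]=\{1,\ldots,N\}$ they may be defined as follows. Let $k\ge2$. A \emph{cube} in $[N]$ is a map $x:\{0,1\}^k\to[N]$ of the form $x_\omega=n+\omega\cdot h$. For $f:[N]\to\C$ one sets
\[
\|f\|_{U^k[N]}^{2^k}:=\E_x\prod_{\omega\in\{0,1\}^k}\cC^{|\omega|}f(x_\omega),
\]
where the average is over all cubes in $[N]$, the operator $\cC$ is complex conjugation, and $|\omega|=\sum_i\omega_i$.

Write $e(\theta)=\exp(2\pi i\theta)$. If $\phi$ is a real polynomial of degree at most $k-1$ then $\|e(\phi)\|_{U^k[N]}=1$. Polynomial phases do not account for all functions of large norm, however. The inverse theorem of B. Green, T. Tao and T. Ziegler \cite{gtz}, made quantitative by F. Manners \cite{manners} and by J. Leng, A. Sah and M. Sawhney \cite{lss}, says that a bounded function of large norm correlates with a \emph{nilsequence}. The concrete counterparts of nilsequences are the functions $e(\phi)$ in which $\phi$ is a \emph{bracket polynomial}, such as $\alpha n\{\beta n^2+\gamma\}$; see \cite{bl,bloom}. Here $\{\theta\}$ denotes the representative of $\theta$ modulo $1$ in $(-1/2,1/2]$.

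This paper concerns the converse direction. A bounded function that correlates with a Lipschitz nilsequence of bounded complexity has large norm \cite[Proposition 1.4]{u4}. This does not immediately give a uniform statement for bracket polynomials, because they are discontinuous and may spend all their time next to a discontinuity. For instance, when $\varepsilon$ is tiny the bracket $\{1/2+\varepsilon\psi(n)\}$ records the sign of $\psi(n)$, however small $\psi(n)$ may be.

M. Tointon \cite{tointon} overcame this difficulty for \emph{constant-free} bracket polynomials, that is, those built from polynomials with zero constant term. He proved that if such a $\phi$ has degree at most $k-1$ then $\|e(\phi)\|_{U^k[N]}$ is bounded below in terms of the shape of $\phi$. His proof goes through a recurrence theorem, which fails when constant terms are present, and it uses the work of V. Bergelson and A. Leibman \cite{bl} and of Green and Tao \cite{gt} on nilmanifolds. No explicit bound is given. He raised the possibility that the constant-free hypothesis is unnecessary, and asked how far elementary methods could go. He gave elementary proofs for
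\begin{equation}\label{eq:model}
\phi_{k-1}(n)=\alpha_{k-1}n\{\alpha_{k-2}n\{\ldots\{\alpha_1n\}\ldots\}\}
\end{equation}
when $k\le5$. We know of no later improvement of his theorem.

Our first theorem removes the hypothesis and gives a bound in terms of the degree and the number of brackets alone.
\begin{theorem}[All bracket polynomials are non-uniform; simplified statement]\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $k\ge2$ and $m,N\ge1$, and let $\phi$ be a bracket polynomial of degree at most $k-1$ with $m$ brackets. Then
\[
\|e(\phi)\|_{U^k[N]}\ge c^m2^{-m\sqrt{k/(8\pi)}}.
\]
\end{theorem}
Our second theorem shows that this cannot be improved.
\begin{theorem}[Sharpness; simplified statement]\label{thm:sharp}
There is an absolute constant $C$ with the following property. Let $k\ge2$ and $m\ge1$, and let $N$ be large in terms of $k$ and $m$. Then there is a bracket polynomial $\phi$ of degree at most $k-1$ with $m$ brackets, constant free if $k\ge3$, such that
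\[
\|e(\phi)\|_{U^k[N]}\le C^m2^{-m\sqrt{k/(8\pi)}}.
\]
\end{theorem}
Theorems \ref{thm:main.precise} and \ref{thm:sharp.precise} give more precise statements, which take the degrees of the individual brackets into account. If $\delta(k,m)$ denotes the infimum of $\|e(\phi)\|_{U^k[N]}$ over all $N$ and $\phi$ as in Theorem \ref{thm:main}, then the two theorems say that
\begin{equation}\label{eq:delta}
\log_2\frac1{\delta(k,m)}=m\left(\sqrt{\frac k{8\pi}}+O(1)\right)
\end{equation}
uniformly in $k$ and $m$. We do not determine the $O(1)$ term. The precise statements do show that (\ref{eq:delta}) has order $m\sqrt k$ for every $k\ge2$, so the decay in $m$ is always exponential.

The proof of Theorem \ref{thm:main} compares the Gowers norm with seminorms in which one sums only over those cubes on which the brackets behave like genuine polynomials. In Section \ref{sec:cubes} we count these cubes, and it is here that $\sqrt{k/(8\pi)}$ appears. In Section \ref{sec:cutoffs} we compare the seminorms. This already gives a short proof of the explicit bound $\|e(\phi)\|_{U^k[N]}\ge2^{-(2k+4)m}$, and so answers both of Tointon's questions.

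That argument is wasteful for brackets of degree well above $k/2$. To treat these we show in Section \ref{sec:scales} that, on a large subset of $[N]$, each of them stays at a roughly constant distance from its discontinuity. This takes the place of recurrence. It is deduced from a counting theorem proved in Sections \ref{sec:counting} and \ref{sec:coupling}. Theorem \ref{thm:sharp} is proved in Section \ref{sec:examples}, and two auxiliary lemmas are proved in the appendices. Nilmanifolds are not used anywhere.

\subsection*{Notation}
The letters $c$ and $C$ denote positive absolute constants, which may change from line to line. Implied constants are absolute unless a subscript indicates otherwise. Logarithms without a subscript are natural. We write $K:=2^k$ throughout.

\section{Bracket polynomials on $[N]$}\label{sec:defs}
Bracket polynomials are usually defined recursively, as in \cite[\S2]{tointon}. One starts from real polynomials and applies the operations $+$, $-$, $\cdot$ and $\{\,\cdot\,\}$. Degrees add under multiplication, the degree of a sum is at most the larger of the two degrees, and taking a fractional part leaves the degree unchanged. It is convenient for us to list the brackets from the inside outwards, and to allow several variables.
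\begin{definition}[Bracket systems]
Let $d_1,\ldots,d_m$ be positive integers. A \emph{bracket system} in the variables $t=(t_1,\ldots,t_s)$, with \emph{degrees} $d_1,\ldots,d_m$, is a list of functions $y_1,\ldots,y_m$ on $\Z^s$ of the form
\[
y_j=\{\nu_j\},\qquad\nu_j=P_j(t,y_1,\ldots,y_{j-1}),
\]
where $P_j$ is a real polynomial of weighted degree at most $d_j$. In computing \emph{weighted degrees} we give each $t_i$ weight $1$ and each $y_i$ weight $d_i$.
\end{definition}
\begin{definition}[Bracket polynomials with $m$ brackets]
A \emph{bracket polynomial of degree at most $k-1$ with $m$ brackets} is a function $\phi(n)=P(n,y_1(n),\ldots,y_m(n))$, where $y_1,\ldots,y_m$ is a bracket system in one variable with degrees at most $k-1$, and $P$ is a real polynomial of weighted degree at most $k-1$.
\end{definition}
Every bracket polynomial in the recursive sense has this form, with the $\nu_j$ being its bracket components in the sense of \cite{tointon}. A bracket that is used several times is counted once, and brackets of degree $0$ are constants and need not be counted. There is no restriction on the coefficients.

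The precise forms of our results involve the quantities
\[
\kappa_{k,d}:=\frac k{2^{k+1}}\binom{k-1}d,\qquad\tau_{k,d}:=\frac1{2^k}\sum_{i>d}\binom ki\qquad(1\le d\le k-1).
\]
By Stirling's formula,
\begin{equation}\label{eq:kappa}
\kappa_k:=\max_d\kappa_{k,d}=\kappa_{k,\lfloor k/2\rfloor}=\sqrt{k/(8\pi)}+O(k^{-1/2}).
\end{equation}
Call $d$ \emph{central} if $|d-k/2|\le\sqrt k$. By the de Moivre--Laplace theorem there is an absolute constant $k_0\ge3$ such that, for $k\ge k_0$,
\begin{equation}\label{eq:central}
d\ge k/3\ \text{ and }\ \tau_{k,d}\ge1/100\ \text{ if $d$ is central},\qquad\kappa_{k,d}\le\kappa_k/2\ \text{ otherwise}.
\end{equation}
\begin{theorem}[All bracket polynomials are non-uniform; precise statement]\label{thm:main.precise}
Let $\phi$ be a bracket polynomial of degree at most $k-1$ with $m\ge1$ brackets, of degrees $d_1,\ldots,d_m$. Let $m'$ be the number of $j$ for which $d_j$ is not central. Then for every $N$ we have
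\begin{equation}\label{eq:explicit}
\|e(\phi)\|_{U^k[N]}\ge\prod_{j=1}^m\frac{\tau_{k,d_j}}{16}\,2^{-\kappa_{k,d_j}}
\end{equation}
and
\begin{equation}\label{eq:refined}
\|e(\phi)\|_{U^k[N]}\ge C^{-m}k^{-Cm'}\prod_{j=1}^m2^{-\kappa_{k,d_j}}.
\end{equation}
\end{theorem}
For bounded $k$, Theorem \ref{thm:main} follows from (\ref{eq:explicit}). For large $k$ it follows from (\ref{eq:refined}), since (\ref{eq:kappa}) and (\ref{eq:central}) give $k^{-C}2^{-\kappa_{k,d}}\ge2^{-\kappa_k}$ whenever $d$ is not central.
\begin{example}
The function (\ref{eq:model}) has brackets of degrees $1,\ldots,k-2$. Since $\sum_d\kappa_{k,d}\le k/4$, we obtain $\|e(\phi_{k-1})\|_{U^k[N]}\ge k^{-Ck}$ for all $k$, all $N$ and all coefficients.
\end{example}
\begin{theorem}[Sharpness; precise statement]\label{thm:sharp.precise}
Let $d_1,\ldots,d_m\in[k-1]$ and $\varepsilon>0$. For every sufficiently large $N$ there are real numbers $\alpha_j,\beta_j$ such that $\phi(n)=\sum_{j=1}^m\alpha_jn^{k-1-d_j}\{\beta_jn^{d_j}\}$ satisfies
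\[
\|e(\phi)\|_{U^k[N]}\le(1+\varepsilon)\prod_{j=1}^m2^{-\kappa_{k,d_j}+\tau_{k,d_j}/2}.
\]
\end{theorem}
Theorem \ref{thm:sharp} is the case in which every $d_j$ equals $d=\lfloor k/2\rfloor$. For this $d$, the calculation in Lemma \ref{lem:covol} below gives $\kappa_{k,d}-\tau_{k,d}/2=2^{-k}\sum_{i>d}\binom ki(i-\frac{k+1}2)$. This is positive for every $k\ge2$, which justifies the comment after (\ref{eq:delta}).

\section{Brackets are polynomial on many cubes}\label{sec:cubes}
For $T\subset[k]$ write $\omega_T=\prod_{i\in T}\omega_i$. Let $V_d$ be the space of real functions on $\{0,1\}^k$ spanned by the $\omega_T$ with $|T|\le d$. We regard it as a subspace of the Euclidean space $\R^K$, in which it has codimension $\tau_{k,d}K$. Note that $V_aV_b\subset V_{a+b}$, and that
\begin{equation}\label{eq:alternating}
\sum_\omega(-1)^{|\omega|}p(\omega)=0\qquad\text{for all }p\in V_{k-1}.
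\end{equation}
Let $L_d$ be the lattice of integer-valued elements of $V_d$, and let $\Omega_d$ be the set of elements of $V_d$ with all values in $(-1/2,1/2]$. The set $\Omega_d$ injects into the torus $V_d/L_d$. To estimate the measure of its image we use the following result.
\begin{theorem}[Vaaler \cite{vaaler}, Ball \cite{ball}]\label{thm:sections}
If $V$ is a linear subspace of $\R^n$ of codimension $l$ then
\[
1\le\vol_{n-l}(V\cap[-1/2,1/2]^n)\le2^{l/2}.
\]
\end{theorem}
\begin{lemma}\label{lem:covol}
The normalised Haar measure $\mu_d$ of the image of $\Omega_d$ in $V_d/L_d$ satisfies
\[
2^{-\kappa_{k,d}}\le\mu_d^{1/K}\le2^{-\kappa_{k,d}+\tau_{k,d}/2}.
\]
\end{lemma}
\begin{proof}
By M\"obius inversion the $\omega_T$ with $|T|\le d$ form a basis of $L_d$. The functions $\prod_{i\in T}(\omega_i-\frac12)$ are obtained from them by a unitriangular change of basis. These functions are orthogonal and have lengths $2^{k/2-|T|}$. The logarithm to base $2$ of the covolume of $L_d$ is therefore
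\[
\sum_{i\le d}\binom ki\Big(\frac k2-i\Big)=\frac k2\sum_{i\le d}\left(\binom{k-1}i-\binom{k-1}{i-1}\right)=K\kappa_{k,d}.
\]
Now apply Theorem \ref{thm:sections}.
\end{proof}

We next check that the Gowers--Cauchy--Schwarz inequality survives when polynomial conditions are imposed on the cubes. Let $X$ be a set equipped with finitely many functions $u_i:X\to\R$, each assigned a degree $a_i\ge1$. Let $\cQ$ be the set of maps $x:\{0,1\}^k\to X$ such that $u_i\circ x\in V_{a_i}$ for every $i$. For finitely supported functions on $X$ put
\[
\langle f_\omega\rangle:=\sum_{x\in\cQ}\prod_\omega\cC^{|\omega|}f_\omega(x_\omega),\qquad\|f\|:=\langle f,\ldots,f\rangle^{1/K}.
\]
\begin{lemma}\label{lem:gcs}
The function $\|\cdot\|$ is a seminorm, and $|\langle f_\omega\rangle|\le\prod_\omega\|f_\omega\|$.
\end{lemma}
\begin{proof}
If $p'$ and $p''$ are the restrictions of $p$ to the faces $\omega_k=0$ and $\omega_k=1$, then $p=p'+\omega_k(p''-p')$. Hence $p\in V_a$ if and only if $p'$ and $p''$ have degree at most $a$ and have the same terms of degree $a$. It follows that $\cQ$, viewed as a set of pairs of faces, has the form $\bigcup_\gamma E_\gamma\times E_\gamma$ with the sets $E_\gamma$ disjoint.

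Thus $\langle f_\omega\rangle=\sum_\gamma A_\gamma\overline{B_\gamma}$, where $A_\gamma$ and $B_\gamma$ are given by the same expression in the functions on the two faces. In particular $\langle f,\ldots,f\rangle\ge0$. Applying the Cauchy--Schwarz inequality in this way in each of the $k$ directions gives the stated inequality. The triangle inequality follows on expanding $\|f+g\|^K$.
\end{proof}

In this section and the next, fix $N$ and fix $\phi$, $y_j$, $\nu_j$, $d_j$ as in Section \ref{sec:defs}. We use two instances of the construction.
\begin{definition}[Seminorms associated to a bracket system]
For $0\le j\le m$, let $\cQ_j$ and $\|\cdot\|_j$ be given by $X=[N]$ and the functions $n,y_1,\ldots,y_j$, with degrees $1,d_1,\ldots,d_j$. For $1\le j\le m$, let $\|\cdot\|_{j,*}$ be given by $X=[N]\times\Z$ and the functions $n,y_1,\ldots,y_{j-1},\tilde y_j$, with the same degrees, where
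\[
\tilde y_j(n,b):=y_j(n)+b.
\]
\end{definition}
The set $\cQ_0$ consists of all cubes in $[N]$, so $\|f\|_{U^k[N]}=\|f\|_0/\|1\|_0$. If $x\in\cQ_{j-1}$ then $\nu_j\circ x\in V_{d_j}$, and if $x\in\cQ_m$ then $\phi\circ x\in V_{k-1}$. Hence (\ref{eq:alternating}) gives
\begin{equation}\label{eq:modulation}
\|e(\xi\nu_j)f\|_{j-1}=\|f\|_{j-1}\quad(\xi\in\R),\qquad\qquad\|e(\phi)f\|_m=\|f\|_m.
\end{equation}
Write $f^{(b)}$ for the function on $[N]\times\Z$ that is a copy of $f$ on the sheet with second coordinate $b$ and vanishes elsewhere. Since $V_{d_j}$ contains the constants,
\begin{equation}\label{eq:sheet}
\|f^{(b)}\|_{j,*}=\|f\|_j.
\end{equation}

In \cite[\S3]{tointon} a bracket of degree $d$ is made polynomial by confining it to an interval of length about $2^{-d}$. It is much cheaper to impose the condition on the cubes.
\begin{prop}[The cost of making a bracket polynomial]\label{prop:cost}
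If $f:[N]\to[0,\infty)$ then $\|f\|_j\ge2^{-1-\kappa_{k,d_j}}\|f\|_{j-1}$.
\end{prop}
\begin{proof}
Write $d=d_j$, and give each $x\in\cQ_{j-1}$ the weight $\prod_\omega f(x_\omega)$. By averaging over $V_d/L_d$, there is $q\in V_d$ such that the cubes with $\nu_j\circ x\in q+\Omega_d+L_d$ have total weight at least $\mu_d\|f\|_{j-1}^K$. For each such cube there is $b:\{0,1\}^k\to\Z$ with $y_j\circ x+b\in q+\Omega_d\subset V_d$. Necessarily $|b(\omega)-q(\omega)|<1$ for all $\omega$, so there are at most $2^K$ possibilities for $b$.

For fixed $b$, the total weight of the cubes $x\in\cQ_{j-1}$ with $y_j\circ x+b\in V_d$ is $\langle f^{(b(\omega))}\rangle_{j,*}$. This is at most $\|f\|_j^K$ by Lemma \ref{lem:gcs} and (\ref{eq:sheet}). Hence $\mu_d\|f\|_{j-1}^K\le2^K\|f\|_j^K$, and we conclude by Lemma \ref{lem:covol}.
\end{proof}

\section{Smooth and sharp cutoffs}\label{sec:cutoffs}
We now need inequalities in the opposite direction, valid for complex-valued $f$. A smooth cutoff can be inserted at no cost.
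\begin{lemma}[Smooth cutoffs]\label{lem:smooth}
Let $\theta\in\R$ and $0<\rho\le1$, and put $\Lambda_{\theta,\rho}(y)=\max(0,1-|y-\theta|/\rho)$. Let $f:[N]\to\C$. Then the function $F(n,b)=f(n)\Lambda_{\theta,\rho}(\tilde y_j(n,b))$ satisfies $\|F\|_{j,*}\le\|f\|_{j-1}$.
\end{lemma}
\begin{proof}
Write $d=d_j$, and for $p\in V_d$ set
\[
\Psi(p)=\sum_{l\in L_d}\prod_\omega\Lambda_{0,\rho}(p(\omega)-l(\omega)).
\]
Given $x\in\cQ_{j-1}$, the elements of $V_d$ that differ from $y_j\circ x$ by an integer-valued function are exactly those of $\nu_j\circ x+L_d$. Therefore
\[
\|F\|_{j,*}^K=\sum_{x\in\cQ_{j-1}}\Psi(\nu_j\circ x-\theta)\prod_\omega\cC^{|\omega|}f(x_\omega).
\]
The function $\Lambda_{0,\rho}$ is positive definite on $\R$. Hence $p\mapsto\prod_\omega\Lambda_{0,\rho}(p(\omega))$ is a continuous, compactly supported, positive definite function on $V_d$. Its periodisation $\Psi$ is thus continuous with non-negative Fourier coefficients, so that $\Psi(p)=\sum_\xi c_\xi e(\xi\cdot p)$ with $c_\xi\ge0$ and $\sum_\xi c_\xi=\Psi(0)=1$. Substituting, and using Lemma \ref{lem:gcs} and (\ref{eq:modulation}), we obtain
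\[
\|F\|_{j,*}^K\le\sum_\xi c_\xi\prod_\omega\big\|e\big((-1)^{|\omega|}\xi(\omega)\nu_j\big)f\big\|_{j-1}=\|f\|_{j-1}^K.\qedhere
\]
\end{proof}
Fourier expansion does not handle a sharp cutoff. We use instead the fact that the signs of an element of $V_d$ cannot be arbitrary. The following lemma is a form of the inclusion--exclusion identity of D. Naiman and H. Wynn \cite{nw}; a proof is included in Appendix \ref{ap:nw}.
\begin{lemma}\label{lem:nw}
Let $E\subset V_d$ be finite. Then there is a family $\Sigma$ of subsets of $\{0,1\}^k$, each of size at most $\dim V_d$, such that for all $p\in E$ we have
\[
\prod_\omega1_{p(\omega)>0}=\sum_{A\in\Sigma}(-1)^{|A|}\prod_{\omega\in A}1_{p(\omega)\le0}.
\]
\end{lemma}
The next argument is in the spirit of M. Riesz's proof \cite{riesz} that the conjugate function is bounded on $L^p$ for even $p$.
\begin{lemma}[Sharp cutoffs]\label{lem:sharp}
Let $F$ be finitely supported on $[N]\times\Z$ and let $\theta\in\R$. Put $F_+=F1_{\tilde y_j>\theta}$ and $F_-=F-F_+$. Then $\|F_\pm\|_{j,*}\le4\tau_{k,d_j}^{-1}\|F\|_{j,*}$.
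\end{lemma}
\begin{proof}
We drop the subscripts from $\tau$ and from the seminorm. Apply Lemma \ref{lem:nw} to the functions $\tilde y_j\circ x-\theta$, where $x$ ranges over the finitely many maps that contribute to $\|F\|^K$. This writes $\|F_+\|^K$ as a signed sum, over $A\in\Sigma$, of inner products having $F_-$ at the vertices in $A$ and $F$ at the others. Each $A$ omits at least $\tau K$ vertices, so Lemma \ref{lem:gcs} gives
\[
\|F_+\|^K\le\sum_{i\ge\tau K}\binom Ki\|F\|^i\|F_-\|^{K-i}\le3^{-\tau K}\big(3\|F\|+\|F_-\|\big)^K.
\]
Since $\|F_-\|\le\|F\|+\|F_+\|$, it follows that $(3^\tau-1)\|F_+\|\le4\|F\|$. As $3^\tau-1\ge\tau$, this is the bound for $F_+$. For $F_-$, run the same argument with the functions $\theta'-\tilde y_j\circ x$, where $\theta'>\theta$ is so close to $\theta$ that $\tilde y_j$ takes no value in $(\theta,\theta']$ on the support of $F$.
\end{proof}
\begin{prop}\label{prop:compare}
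For every $f:[N]\to\C$ we have $\|f\|_j\le8\tau_{k,d_j}^{-1}\|f\|_{j-1}$.
\end{prop}
\begin{proof}
Take $\rho=1$ in Lemma \ref{lem:smooth}, and cut the resulting function $F$ at $\theta$. If $\theta=1/2$ then $F_-=((\frac12+y_j)f)^{(0)}$. If $\theta=-1/2$ then $F_+=((\frac12-y_j)f)^{(0)}$. Lemmas \ref{lem:smooth} and \ref{lem:sharp} and (\ref{eq:sheet}) therefore give $\|(\frac12\pm y_j)f\|_j\le4\tau_{k,d_j}^{-1}\|f\|_{j-1}$. Add these two bounds.
\end{proof}
\begin{proof}[Proof of (\ref{eq:explicit})]
By Proposition \ref{prop:compare}, (\ref{eq:modulation}) and Proposition \ref{prop:cost}, in that order,
\[
\|e(\phi)\|_0\ge\|e(\phi)\|_m\prod_j\frac{\tau_{k,d_j}}8=\|1\|_m\prod_j\frac{\tau_{k,d_j}}8\ge\|1\|_0\prod_j\frac{\tau_{k,d_j}}{16}2^{-\kappa_{k,d_j}}.\qedhere
\]
\end{proof}

\section{Scales of brackets}\label{sec:scales}
The factor $\tau_{k,d}$ can be as small as $2^{-k}$. To avoid it we must use only smooth cutoffs for the brackets of high degree, and for this we need to know how far they are from their discontinuities.
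\begin{definition}[Scale]
Let $I$ be an open interval of length $1$. The \emph{scale} of $y\in I$ consists of the endpoint of $I$ nearest to $y$ (the left one in case of a tie) together with the integer $\lfloor\log_2\operatorname{dist}(y,\partial I)\rfloor$.
\end{definition}
Infinitely many scales are available, so the next result does not follow from the pigeonhole principle.
\begin{theorem}[Brackets have constant scale on a large set]\label{thm:scale}
Let $k\ge3$, and let $y_1,\ldots,y_m$ be a bracket system in one variable with degrees $d_j\le k$. Let $I$ be an open interval of length $1$ containing $y_j(n)$ for all $j$ and all $n\in[N]$. Let $J\subset[m]$ contain every $j$ with $d_j<k/3$. Then there is a set $B\subset[N]$ with
\[
|B|\ge C^{-m}k^{-C|J|}N
\]
on which each $y_j$ with $j\in J$ has constant scale.
\end{theorem}
Let us first see that this completes the proof of Theorem \ref{thm:main.precise}.
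\begin{proof}[Proof of (\ref{eq:refined})]
By (\ref{eq:explicit}) we may assume that $k\ge k_0$. Let $J$ be the set of $j$ for which $d_j$ is not central. Let $I=(\varepsilon-\frac12,\varepsilon+\frac12)$, with $\varepsilon>0$ small enough that $I$ contains the finitely many values $y_j(n)$, $n\in[N]$. By (\ref{eq:central}) we may apply Theorem \ref{thm:scale} to obtain a set $B$.

We claim that for each $j$ there is $w_j:[N]\to[0,\infty)$, at least $1/800$ on $B$, such that $\|w_jf\|_j\le\|f\|_{j-1}$ for every $f$. If $j\notin J$ then the constant $1/800$ works, by Proposition \ref{prop:compare} and (\ref{eq:central}). If $j\in J$ then, for some $\rho\le1/2$, the set $y_j(B)$ lies in a subinterval of $I$ of length at most $\rho$ whose distance from $\partial I$ is at least $\rho$. Let $\theta$ be its midpoint, and put $w_j=\Lambda_{\theta,\rho}(y_j)$. Then $w_j\ge1/2$ on $B$. Since $\Lambda_{\theta,\rho}$ vanishes outside $I$, the function $F$ of Lemma \ref{lem:smooth} is $(w_jf)^{(0)}$, and the claim follows.

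The claim, (\ref{eq:modulation}) and Proposition \ref{prop:cost} give
\[
\|e(\phi)\|_0\ge\|w_1\cdots w_m\|_m\ge800^{-m}\|1_B\|_m\ge1600^{-m}\|1_B\|_0\prod_j2^{-\kappa_{k,d_j}}.
\]
Finally, regard $B$ as a subset of $\Z/2N\Z$. By $k$ applications of the Cauchy--Schwarz inequality it contains at least $(2N)^{k+1}(|B|/2N)^K$ cubes of that group. These are genuine cubes in $[N]$, because a congruence $a+b\equiv a'+b'\pmod{2N}$ between elements of $[N]$ is an equality. There are at most $N^{k+1}$ cubes in $[N]$, so $\|1_B\|_0\ge(|B|/2N)\|1\|_0$, and (\ref{eq:refined}) follows.
\end{proof}

We deduce Theorem \ref{thm:scale} from the following result, which is proved in the next section. It is an archimedean counterpart of the bound of L. R\'onyai, L. Babai and M. Ganapathy \cite{rbg} on the number of zero patterns of a system of polynomials.
\begin{theorem}[Polynomials take few orders of magnitude]\label{thm:count}
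Let $k,Q\ge3$ and $s\ge1$ be integers. Let $y_1,\ldots,y_l$ be a bracket system in $s$ variables with $l\le2s\log k$, and suppose that at most $2s$ of its degrees are less than $k/3$. Let $G_1,\ldots,G_s$ be functions on $\Z^s$ given by real polynomials in $t,y_1,\ldots,y_l$ of weighted degree at most $k$. Then, on the set of $t\in[Q]^s$ at which every $G_i$ is positive, the vector
\[
v(t):=\big(\lfloor\log_2G_1(t)\rfloor,\ldots,\lfloor\log_2G_s(t)\rfloor\big)
\]
takes at most $(k\log Q)^{Cs}$ values.
\end{theorem}
\begin{proof}[Proof of Theorem \ref{thm:scale}]
We may assume that $J$ is not empty. Define the \emph{type} of $n\in[N]$ to be the list of the scales of the $y_j(n)$ with $j\in J$, and let $\sigma N$ be the size of the largest set of constant type. Put
\[
s=|J|+\lceil m/\log k\rceil,\qquad Q=k^{C_1},\qquad M=2^s(k\log Q)^{Cs}.
\]
Here $C$ is the constant of Theorem \ref{thm:count}, and the integer $C_1$ is an absolute constant large enough that $Q^s\ge8M$. It suffices to show that $\sigma\ge Q^{-s}$. This is trivial if $N\le Q$, so assume that $N>Q$ and choose a prime $p\in(N,2N]$.

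Choose $a,b_1,\ldots,b_s\in[p]$ independently and uniformly at random. For $t\in\Z^s$ let $n_t$ be the element of $[p]$ congruent to $a+b\cdot t$ modulo $p$. The $n_t$ with $t\in[Q]^s$ are uniform and pairwise independent. Moreover
\[
n_t=\frac{p+1}2+p\,y_0(t),\qquad\text{where}\quad y_0(t)=\left\{\frac{a+b\cdot t-(p+1)/2}p\right\}.
\]
Hence $y_0(t),y_1(n_t),\ldots,y_m(n_t)$ is a bracket system in $s$ variables with degrees $1,d_1,\ldots,d_m$, and it satisfies the hypotheses of Theorem \ref{thm:count}. For each choice of an endpoint of $I$ for every $j\in J$, apply that theorem to the corresponding functions $y_j-\inf I$ or $\sup I-y_j$, taking the remaining $G_i$ to be $1$. We find that the points $n_t$ with $t\in[Q]^s$ and $n_t\le N$ have at most $M$ types between them.

Let $Z$ be the number of such $t$, so that $\E Z\ge Q^s/2$. By the Cauchy--Schwarz inequality there are at least $Z^2/M$ ordered pairs $(t,t')$ for which $n_t$ and $n_{t'}$ lie in $[N]$ and have the same type. A given pair with $t\ne t'$ has this property with probability at most $\sigma$. Taking expectations gives
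\[
Q^s+\sigma Q^{2s}\ge\frac{Q^{2s}}{4M},
\]
and so $\sigma\ge1/(8M)\ge Q^{-s}$.
\end{proof}

\section{Counting orders of magnitude}\label{sec:counting}
To prove Theorem \ref{thm:count} we construct two random points that are fairly close to independent, but at which each $G_i$ has a good chance of being of a similar size. We write $\Ent$ for Shannon entropy. For a subspace $U\subset\R^S$ and a set $T\subset S$, we write $U|_T$ for the space of restrictions to $T$ of elements of $U$.
\begin{prop}[Couplings from integer functions]\label{prop:coupling}
Let $S$ be a finite set and let $\lambda\ge1$. Let $U_0\subset\R^S$ be a subspace of dimension $r\ge1$ spanned by integer vectors of squared Euclidean length at most $\exp h$. Suppose that
\begin{equation}\label{eq:stable}
\dim U_0|_T\ge\frac{24}{25}\cdot\frac{r|T|}{|S|}\qquad\text{for all }T\subset S.
\end{equation}
Then there is a pair $(X,X')$ of random elements of $S$ with the following properties.
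\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Ent(X\mid X')\ge\frac9{10}\log|S|-h/\lambda-\log r$.
\item For every $G:S\to(0,\infty)$ with $\dim(U_0+GU_0)\le\frac{25}{24}r$ we have
\[
\Prob\big(|\log G(X)-\log G(X')|>16\lambda\big)\le1/2.
\]
\end{enumerate}
\end{prop}
We prove this in Section \ref{sec:coupling}. Two simple lemmas are needed in order to apply it. In the setting of Theorem \ref{thm:count}, let $\cP_D$ be the space of real polynomials of weighted degree at most $D$ in the formal variables $t_1,\ldots,t_s,y_1,\ldots,y_l$. Each element of $\cP_D$ defines a function on $[Q]^s$.
\begin{lemma}\label{lem:basis}
The space $\cP_D$ has a basis whose elements take integer values on $[Q]^s$, all of absolute value at most $Q^D\dim\cP_D$.
\end{lemma}
\begin{proof}
The polynomial $z_j=y_j-P_j(t,y_1,\ldots,y_{j-1})$ has weighted degree $d_j$ and takes integer values. Order the monomials lexicographically, with $y_l\succ\cdots\succ y_1\succ t_s\succ\cdots\succ t_1$. For each monomial $t^\alpha y^\beta\in\cP_D$, the polynomial $t^\alpha z^\beta$ lies in $\cP_D$, is integer valued, and has leading term $t^\alpha y^\beta$. By subtracting integer multiples of the earlier polynomials of this kind, in decreasing order, we can bring all its coefficients into $[-1,1]$. Every monomial in $\cP_D$ is bounded by $Q^D$ on $[Q]^s$, so the lemma follows.
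\end{proof}
The second lemma is a version of the standard regularisation of trees, used for example by J. Bourgain \cite{bourgain}. Call a non-empty finite set $A\subset\Z^s$ \emph{regular}, with \emph{branching numbers} $b_1,\ldots,b_s$, if for each $i$ every initial segment of length $i-1$ occurring in $A$ extends to exactly $b_i$ initial segments of length $i$ occurring in $A$. In that case $|A|=b_1\cdots b_s$.
\begin{lemma}\label{lem:regular}
Every non-empty finite set $A\subset\Z^s$ has a regular subset $A'$ with $|A|\le2^s|A'|^2$.
\end{lemma}
\begin{proof}
The case $s=0$ is trivial. For $s\ge1$, let $A_b\subset\Z^{s-1}$ be the set of points with at least $b$ extensions in $A$. Since $\sum_{b\ge1}|A_b|=|A|$ and $\sum_{b\ge1} b^{-2}<2$, there is $b$ with $|A|\le2b^2|A_b|$. Apply induction to $A_b$, and extend each point of the resulting set in exactly $b$ ways.
\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:count}]
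Suppose that $v$ takes $M\ge1$ values. By Lemma \ref{lem:regular} there is a set $S_1$ in the domain of $v$ such that $v$ is injective on $S_1$, the set $v(S_1)$ is regular, and $M\le2^s|S_1|^2$. Let $b_1,\ldots,b_s$ be the branching numbers. We must show that $\log|S_1|\ll s\log(k\log Q)$.

We begin by choosing a degree. For any positive integer $A$, counting monomials by a generating function gives
\[
\dim\cP_{Ak}\le e^{A/50}\prod_d\big(1-e^{-d/(50k)}\big)^{-1}\le e^{A/50}\prod_d\Big(1+\frac{50k}d\Big),
\]
where $d$ runs through the weights of the $s+l$ variables. The last product is at most $(51k)^{3s}151^{2s\log k}\le k^{C_0s}$ for an absolute constant $C_0$. Take $A=\lceil50C_0s\log k\rceil$ and $R=\dim\cP_{Ak}$. Then
\begin{equation}\label{eq:R}
R\le e^{A/25}<(25/24)^A.
\end{equation}
For $T\subset S_1$ let $r_a(T)$ be the dimension of the space of functions on $T$ defined by $\cP_{ak}$, and put
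\[
\eta(a)=\min_{\varnothing\ne T\subset S_1}\frac{r_a(T)}{|T|}.
\]
Then $\eta(0)=1/|S_1|$ and $\eta(A)\le R/|S_1|$. By (\ref{eq:R}) there is $a$ with $0\le a<A$ and $\eta(a+1)\le\frac{25}{24}\eta(a)$.

Let $S$ attain the minimum defining $\eta(a+1)$. Since $1/|S|\le\eta(a+1)\le R/|S_1|$, we have $|S|\ge|S_1|/R$. Let $U_0$ be the space of functions on $S$ defined by $\cP_{ak}$, and let $r=r_a(S)\le R$. For every $T\subset S$,
\[
r_a(T)\ge\eta(a)|T|\ge\frac{24}{25}\cdot\frac{r_{a+1}(S)|T|}{|S|}.
\]
This implies (\ref{eq:stable}). Taking $T=S$, it also shows that $\dim(U_0+G_iU_0)\le r_{a+1}(S)\le\frac{25}{24}r$ for every $i$. By Lemma \ref{lem:basis} we may apply Proposition \ref{prop:coupling} with
\[
h=\log(Q^{s+2Ak}R^2),\qquad\lambda=h/s.
\]
Note that $1\le\lambda\ll k\log k\log Q$. The resulting pair satisfies
\begin{equation}\label{eq:ent.lower}
\Ent(X\mid X')\ge\tfrac9{10}\log|S_1|-2\log R-s.
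\end{equation}

For an upper bound, let $\mathcal J$ be the random set of $i$ with $|\log G_i(X)-\log G_i(X')|>16\lambda$. Suppose that $X'$, $\mathcal J$ and $v_1(X),\ldots,v_{i-1}(X)$ are known. Then $v_i(X)$ has at most $b_i$ possible values, and if $i\notin\mathcal J$ it has at most $51\lambda$. Since $v(X)$ determines $X$, the chain rule and property (ii) give
\[
\Ent(X\mid X')\le s\log2+\sum_{i=1}^s\big(\log(51\lambda)+\Prob(i\in\mathcal J)\log b_i\big)\le s\log(102\lambda)+\tfrac12\log|S_1|.
\]
Comparing this with (\ref{eq:ent.lower}), and using $\log R\ll s\log k$, we obtain $\log|S_1|\ll s\log(k\log Q)$.
\end{proof}

\section{Couplings from integer functions}\label{sec:coupling}
In this section we prove Proposition \ref{prop:coupling}. The law of $(X,X')$ will come from the orthogonal projection onto a carefully chosen rescaling of $U_0$. The idea of rescaling so as to spread out the diagonal of a projection is found in work of F. Barthe \cite{barthe} and J. Forster \cite{forster}. As in the method of E. Bombieri and J. Pila \cite{bp}, arithmetic enters through the fact that a non-zero integer determinant has absolute value at least $1$.

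We first recall some facts about determinantal measures; see \cite{lyons} for background. Let $U\subset\R^S$ have dimension $r$. Let $\Pi_U$ be the orthogonal projection onto $U$, and put $\ell_U(z)=\Pi_U(z,z)$, so that $\sum_z\ell_U(z)=r$. For an $r$-element set $B\subset S$, let $\pi_U(B)$ be the square of the minor indexed by $B$ in a matrix whose columns form an orthonormal basis of $U$. For $u\in\R^S$ and $T\subset S$ write $u(T)=\sum_{z\in T}u(z)$. Functions on $S$ act on $\R^S$ by multiplication.

The Cauchy--Binet formula shows that $\pi_U$ is a probability distribution, that $\sum_{B\ni z}\pi_U(B)=\ell_U(z)$, and that
\begin{equation}\label{eq:tilt}
\pi_{e^{u/2}U}(B)=\frac{\pi_U(B)e^{u(B)}}{Z_U(u)},\qquad\text{where}\quad Z_U(u):=\sum_B\pi_U(B)e^{u(B)}=\det\big(\Pi_Ue^u:U\to U\big).
\end{equation}
Jensen's inequality gives $\log Z_U(u)\ge u\cdot\ell_U$. We need a lower bound for the difference, whose proof we defer to Appendix \ref{ap:det}.
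\begin{lemma}\label{lem:det}
For every $u\in\R^S$ we have
\[
\log Z_U(u)-u\cdot\ell_U\ge\frac12\sum_{z,z'}\Pi_U(z,z')^2\big(|u(z)-u(z')|-2\big).
\]
\end{lemma}
Now assume the hypotheses of Proposition \ref{prop:coupling}. Let $\mathcal X$ be the closure, in the Grassmannian of $r$-dimensional subspaces of $\R^S$, of the set of subspaces $e^{u/2}U_0$ with $u\in\R^S$. It is compact and invariant under each $e^{u/2}$. For non-negative functions $a,b$ with the same support write $D(a\|b)=\sum a\log(a/b)$, the sum being over that support.
\begin{lemma}[An extremal rescaling]\label{lem:extremal}
There is $U\in\mathcal X$ such that
\begin{equation}\label{eq:spread}
\Ent(\ell_U/r)\ge\tfrac9{10}\log|S|-h/\lambda,
\end{equation}
and such that every subspace $U'=e^{u/2}U$ satisfies
\begin{equation}\label{eq:extremal}
D(\pi_{U'}\|\pi_U)\le\lambda D(\ell_{U'}\|\ell_U).
\end{equation}
\end{lemma}
\begin{proof}
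Choose a basis of $U_0$ from among the given integer vectors, and let $\Delta_B\in\Z$ be its minors. The Cauchy--Binet formula and Hadamard's inequality give $\sum_B\Delta_B^2\le e^{rh}$. For $U\in\mathcal X$ the distribution $\pi_U$ is supported on sets with $\Delta_B\ne0$. We may therefore define continuous functions on $\mathcal X$ by
\[
E(U)=\sum_B\pi_U(B)\log\frac{\Delta_B^2}{\pi_U(B)},\qquad\Phi(U)=E(U)+\lambda\sum_z\ell_U(z)\log\ell_U(z).
\]
We have $E(U)\ge0$ because the $\Delta_B$ are integers, and $E(U)\le rh$ by Jensen's inequality. Let $U$ minimise $\Phi$.

Since $\sum_z\ell_U(z)\log\ell_U(z)=r\log r-r\Ent(\ell_U/r)$, to prove (\ref{eq:spread}) it suffices to find one $U_1\in\mathcal X$ with $\Ent(\ell_{U_1}/r)\ge\frac9{10}\log|S|$. For $w:S\to[0,\infty)$ put $F(w)=\log\sum_B\Delta_B^2e^{w(B)}$. Choosing a set $B$ with $\Delta_B\ne0$ greedily, in decreasing order of $w$, and using (\ref{eq:stable}), we obtain
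\[
F(w)\ge w(B)=\int_0^\infty\dim U_0|_{\{z:\,w(z)>a\}}\,da\ge\frac{24}{25}\cdot\frac{r\,w(S)}{|S|}.
\]
Hence $F(w)-\frac9{10}r\,w(S)/|S|$ attains a minimum on $[0,\infty)^S$, and there its partial derivatives are non-negative. By (\ref{eq:tilt}), this says that $U_1=e^{w/2}U_0$ satisfies $\ell_{U_1}(z)/r\ge9/(10|S|)$ for all $z$. The required bound follows from the concavity of entropy.

We turn to (\ref{eq:extremal}), and abbreviate $\pi_U,\ell_U,\pi_{U'},\ell_{U'}$ to $\pi,\ell,\pi',\ell'$. Call a function of $B$ \emph{additive} if it has the form $\xi(B)$ with $\xi\in\R^S$; constants are additive, since $|B|=r$. For subspaces $W=e^{u/2}U_0$, the function $\log(\Delta_B^2/\pi_W(B))$ is additive by (\ref{eq:tilt}). The additive functions on the support of $\pi$ form a closed subspace, so $\log(\Delta_B^2/\pi(B))$ is additive on that support too. There is thus $\zeta\in\R^S$ with
\[
\zeta(B)=\log\frac{\Delta_B^2}{\pi(B)}+\lambda\sum_{z\in B}\log\ell(z)\qquad\text{whenever }\pi(B)>0.
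\]
As $\pi'$ has the same support as $\pi$, we have the identity
\[
\Phi(U')=\sum_B\pi'(B)\zeta(B)-D(\pi'\|\pi)+\lambda D(\ell'\|\ell).
\]
Take $u=\varepsilon\zeta$. Both divergences are $O_U(\varepsilon^2)$, so the derivative of $\Phi(U')$ at $\varepsilon=0$ is the variance of $\zeta(B)$ under $\pi$. By minimality this vanishes, so $\zeta(B)=\Phi(U)$ throughout the support of $\pi$. For arbitrary $u$, the inequality $\Phi(U')\ge\Phi(U)$ is now exactly (\ref{eq:extremal}).
\end{proof}
\begin{proof}[Proof of Proposition \ref{prop:coupling}]
Take $U$ from Lemma \ref{lem:extremal}, write $\Pi,\pi,\ell$ for $\Pi_U,\pi_U,\ell_U$, and define
\[
\Prob(X=z,\ X'=z')=\Pi(z,z')^2/r.
\]
Both marginals are $\ell/r$. Since $\Pi(z,z')^2\le\ell(z)\ell(z')$, the joint law is at most $r$ times the product of the marginals. The mutual information of $X$ and $X'$ is therefore at most $\log r$, and (i) follows from (\ref{eq:spread}).

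Let $G$ be as in (ii). The condition $\dim(U+GU)\le\frac{25}{24}r$ is closed and invariant under rescaling, so it passes from $U_0$ to $U$. Every element of $U$ vanishes wherever $\ell$ does, so we may discard those points and assume that $\ell>0$ on $S$.

We would like to apply (\ref{eq:extremal}) to $GU$, but first we must damp the points at which $\ell_{GU}$ is much larger than $\ell$. Put $g=2\log G$, and let $w:S\to[0,\infty)$ minimise
\[
\log Z_U(g-w)+2w\cdot\ell.
\]
The minimum exists because this expression is at least $g\cdot\ell+w\cdot\ell$. Put $U'=e^{-w/2}GU$, with associated $\Pi',\pi',\ell'$, and let $Y$ be the set on which $w>0$. The first-order conditions at the minimum say that
\begin{equation}\label{eq:kkt}
\ell'\le2\ell\ \text{ on }S,\qquad\ell'=2\ell\ \text{ on }Y.
\end{equation}
Set $u=w-g$, so that $U=e^{u/2}U'$. By (\ref{eq:tilt}), (\ref{eq:extremal}) and (\ref{eq:kkt}),
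\[
\log Z_{U'}(u)-u\cdot\ell'=D(\pi'\|\pi)\le\lambda r\log2.
\]
Lemma \ref{lem:det}, applied to $U'$, therefore gives
\begin{equation}\label{eq:gradient}
\sum_{z,z'}\Pi'(z,z')^2|u(z)-u(z')|\le2r+2\lambda r\log2\le4\lambda r.
\end{equation}

Next we show that $\Pi'$ is close to $\Pi$. Let $W=e^{-w/2}(U+GU)$. Let $P$, $P'$ and $P_W$ be the principal submatrices of $\Pi$, $\Pi'$ and $\Pi_W$ indexed by $S\setminus Y$. In the positive semidefinite order we have $P'\le P_W$, since $U'\subset W$. We also have $P\le P_W$. Indeed, if the columns of $M$ form an orthonormal basis of $U+GU$, then $P_W$ is the corresponding submatrix of $M(M^{\mathsf T}e^{-w}M)^{-1}M^{\mathsf T}$, and this matrix is at least $MM^{\mathsf T}\ge\Pi$ because $w\ge0$.

By (\ref{eq:kkt}) and the inequality $\ell_W\ge\ell'$, the traces satisfy
\[
\tr P=r-\ell(Y),\qquad\tr P'=r-2\ell(Y),\qquad\tr P_W\le\tfrac{25}{24}r-2\ell(Y).
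\]
It follows that $\ell(Y)\le r/24$. It also follows that $P_W-P$ and $P_W-P'$ are positive semidefinite contractions of trace at most $r/24$. Their product has non-negative trace, so
\begin{equation}\label{eq:close}
\tr\big((P-P')^2\big)\le\tr\big((P_W-P)^2\big)+\tr\big((P_W-P')^2\big)\le r/12.
\end{equation}

Let $\mathcal E$ be the set of pairs in $(S\setminus Y)^2$ with $|\log G(z)-\log G(z')|>16\lambda$. For these pairs $|u(z)-u(z')|>32\lambda$, so (\ref{eq:gradient}) gives $\sum_{\mathcal E}\Pi'(z,z')^2\le r/8$. By (\ref{eq:close}),
\[
\sum_{\mathcal E}\Pi(z,z')^2\le2\cdot\frac r8+2\cdot\frac r{12}=\frac{5r}{12}.
\]
The pairs with a coordinate in $Y$ contribute at most $2\ell(Y)\le r/12$ to $\sum\Pi(z,z')^2$. This proves (ii).
\end{proof}

\section{Bracket polynomials of small Gowers norm}\label{sec:examples}
Finally we prove Theorem \ref{thm:sharp.precise}. The point is that, for random coefficients, the only cubes that contribute to the norm are essentially those on which every bracket is a polynomial.

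Say that a property holds for \emph{almost all} cubes if the proportion of cubes in $[N]$ for which it fails tends to $0$ as $N\to\infty$. For a cube $x$, write $x^a\in L_a$ for the function $\omega\mapsto x_\omega^a$.
\begin{lemma}\label{lem:generic}
If $\xi\in\R^K$ is not orthogonal to $V_a$ then $\xi\cdot x^a\ne0$ for almost all cubes $x$.
\end{lemma}
\begin{proof}
Consider $\sum_\omega\xi(\omega)(n+\omega\cdot h)^a$ as a polynomial in $n$ and $h$. For $|T|\le a$, the coefficient of $n^{a-|T|}\prod_{i\in T}h_i$ is a positive multiple of $\xi\cdot\omega_T$, so the polynomial is non-zero. It therefore has $O_{k,a}(N^k)$ integer zeros in $[-N,N]^{k+1}$, whereas there are $\gg_kN^{k+1}$ cubes.
\end{proof}
\begin{lemma}\label{lem:vanish}
Let $d\in[k-1]$ and $\varepsilon>0$, and put
\[
R_d(x,\beta)=\sum_\omega(-1)^{|\omega|}x_\omega^{k-1-d}\{\beta x_\omega^d\}.
\]
For almost all cubes $x$, the set of $\beta\in[0,1]$ with $R_d(x,\beta)=0$ has measure at most $\mu_d+\varepsilon$.
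\end{lemma}
\begin{proof}
Put $a=k-1-d$ and $\chi(\omega)=(-1)^{|\omega|}$. By (\ref{eq:alternating}) and a comparison of dimensions, $V_d^\perp=\chi V_a$. Let $\xi$ be the orthogonal projection of the function $\{\beta x^d\}$ onto $V_d^\perp$. Then $R_d(x,\beta)=(\chi\xi)\cdot x^a$, and $\chi\xi\in V_a$.

Since $\beta x^d\in V_d$, the vector $\xi$ lies in the projection of $\Z^K$, which is discrete because $V_d$ is a rational subspace. Also $\xi$ has length at most $\sqrt K$. It therefore belongs to a finite set depending only on $k$ and $d$. By Lemma \ref{lem:generic}, for almost all $x$ the equation $R_d(x,\beta)=0$ forces $\xi=0$, whatever the value of $\beta$. In that case $\{\beta x^d\}\in V_d$, and so $\beta x^d\in\Omega_d+L_d$.

The boundary of $\Omega_d$ in $V_d$ has measure zero. There is thus a real trigonometric polynomial $\Psi$ on $V_d/L_d$ that majorises the indicator function of the image of $\Omega_d$ and has mean at most $\mu_d+\varepsilon$. For each of its finitely many non-zero frequencies $\gamma\in V_d$, the number $\gamma\cdot x^d$ is an integer, and by Lemma \ref{lem:generic} it is non-zero for almost all $x$. For such $x$ we have $\int_0^1\Psi(\beta x^d)\,d\beta\le\mu_d+\varepsilon$.
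\end{proof}
\begin{proof}[Proof of Theorem \ref{thm:sharp.precise}]
Choose the $\beta_j$ uniformly from $[0,1]$ and the $\alpha_j$ uniformly from $[0,A]$, all independently. We have
\[
\|e(\phi)\|_{U^k[N]}^K=\E_x\prod_{j=1}^me\big(\alpha_jR_{d_j}(x,\beta_j)\big).
\]
For fixed $N$, the expectation of this quantity tends to $\E_x\prod_j\Prob(R_{d_j}(x,\beta_j)=0)$ as $A\to\infty$. By Lemma \ref{lem:vanish} that limit is at most $\prod_j\mu_{d_j}+o(1)$ as $N\to\infty$. For large $N$, some choice of coefficients therefore gives $\|e(\phi)\|_{U^k[N]}\le(1+\varepsilon)\prod_j\mu_{d_j}^{1/K}$. The theorem follows from Lemma \ref{lem:covol}.
\end{proof}

\appendix
\section{Inclusion--exclusion for polyhedra}\label{ap:nw}
In this appendix we prove Lemma \ref{lem:nw}, the identity of Naiman and Wynn \cite{nw} that was used to handle sharp cutoffs.
\begin{proof}[Proof of Lemma \ref{lem:nw}]
Choose numbers $\varepsilon_\omega>0$ smaller than every positive value of every $p\in E$. Choose them generically, so that no $q\in V_d$ satisfies $q(\omega)=\varepsilon_\omega$ for more than $\dim V_d$ values of $\omega$. Let
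\[
\mathcal K=\{q\in V_d:q(\omega)\ge\varepsilon_\omega\text{ for all }\omega\},\qquad\mathcal K_\omega=\{q\in\mathcal K:q(\omega)=\varepsilon_\omega\}.
\]
The polyhedron $\mathcal K$ is non-empty, since it contains all large constants. Let $\Sigma$ consist of the empty set and those $A$ for which $\bigcap_{\omega\in A}\mathcal K_\omega\ne\varnothing$. Each member of $\Sigma$ has size at most $\dim V_d$.

Fix $p\in E$, and let $W$ be the set of $\omega$ with $p(\omega)\le0$. The right-hand side of the identity is $\sum_{A\in\Sigma,\,A\subset W}(-1)^{|A|}$, which equals $1$ if $W$ is empty. Otherwise, consider the map on $\mathcal K$ given by
\[
q\mapsto p+(q-p)\max_{\omega\in W}\frac{\varepsilon_\omega-p(\omega)}{q(\omega)-p(\omega)}.
\]
It sends $q$ to the first point of $\mathcal K$ on the segment from $p$ to $q$, and is a continuous retraction of $\mathcal K$ onto $\bigcup_{\omega\in W}\mathcal K_\omega$. This union is therefore contractible. By the nerve theorem, a finite union of convex polyhedra is homotopy equivalent to its nerve. Here the nerve is the simplicial complex of non-empty $A\in\Sigma$ with $A\subset W$. Its Euler characteristic is thus $1$, so the sum, which includes the term $A=\varnothing$, is $0$.
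\end{proof}

\section{A determinant inequality}\label{ap:det}
In this appendix we prove Lemma \ref{lem:det}, the quantitative form of Jensen's inequality used in Section \ref{sec:coupling}.
\begin{proof}[Proof of Lemma \ref{lem:det}]
Write operators on $\R^S$ in block form with respect to $U\oplus U^\perp$, and let $M$ be multiplication by $e^u$. By (\ref{eq:tilt}) and the formula $\log a=\int_0^\infty\big((1+t)^{-1}-(a+t)^{-1}\big)\,dt$, we have
\[
\log Z_U(u)-u\cdot\ell_U=\tr\log(M_{11})-\tr(\log M)_{11}=\int_0^\infty\tr\Big(\big((M+t)^{-1}\big)_{11}-(M_{11}+t)^{-1}\Big)\,dt.
\]
Fix $t>0$, and let $A=t(M+t)^{-1}$, which is multiplication by $a_t(z)=t/(e^{u(z)}+t)\in(0,1)$. The Schur complement formula gives
\[
t(M_{11}+t)^{-1}=\big((A^{-1})_{11}\big)^{-1}=A_{11}-A_{12}A_{22}^{-1}A_{21}.
\]
Since $0<A_{22}\le1$, the integrand is therefore
\[
\frac1t\tr(A_{12}A_{22}^{-1}A_{21})\ge\frac1t\tr(A_{12}A_{21})=\frac1{2t}\sum_{z,z'}\Pi_U(z,z')^2\big(a_t(z)-a_t(z')\big)^2.
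\]
The last equality holds because the sum is the squared Hilbert--Schmidt norm of $A\Pi_U-\Pi_UA$. Finally, for distinct $b,b'>0$, partial fractions give
\[
\int_0^\infty\Big(\frac t{b+t}-\frac t{b'+t}\Big)^2\frac{dt}t=\frac{b+b'}{b-b'}\log\frac b{b'}-2\ge\Big|\log\frac b{b'}\Big|-2,
\]
and the same lower bound is trivial when $b=b'$. Taking $b=e^{u(z)}$ and $b'=e^{u(z')}$ completes the proof.
\end{proof}

\end{document}
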